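\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf T}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\occ}{{\rm occ}}

\title{The Ehrenfest transition for wave field correlations\\ in weakly mismatched random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two wave fields that start from the same wave packet and propagate in two weakly mismatched, time independent random media in dimension $d\ge3$. The wavelength $\eps$ and the correlation length $\delta$ tend to zero together. We show that a sharp transition occurs at the time $\tau=\delta^{2/3}\log(1/\eps)/(2\Lambda)$, where $\Lambda$ is the Lyapunov exponent of an explicit linear diffusion. Before $\tau$, both fields follow one random ray and differ by a Brownian phase. After $\tau$, no further randomness enters their correlation: in a typical realization of the media it solves a Fokker-Planck equation started from the random state of the ray at time $\tau$. The result holds at arbitrarily large fixed multiples of $\tau$. It gives the exact range of validity of the ray description, and the law of the correlation on both sides of the transition.
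\end{abstract}

\section{Introduction}

Waves in a weakly random medium whose correlation length $\delta$ is much larger than the wavelength $\eps$ are usually analyzed in two stages. The limit $\eps\to0$ replaces the waves by rays, and the limit $\delta\to0$ replaces the rays by a diffusion \cite{KP,KR}. Bal and Ryzhik \cite{BR} applied this procedure to two fields in two slightly different media. They showed that each ray carries a phase difference that converges to a Brownian motion, so that the mean correlation solves a Fokker-Planck equation with absorption.

In time reversal, or in the monitoring of a changing medium, one observes a single realization. Here the two-stage procedure predicts that a wave packet follows one ray forever and that the two fields differ only by a phase. All loss of correlation would then come from the ensemble average. This cannot be true for long, because the rays are chaotic and the packet eventually breaks up. The questions are when it does so, and what describes the correlation afterwards.

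We answer both questions. The relevant parameter is $\tau=\lim\delta^{2/3}\log(1/\eps)/(2\Lambda)$. The ray description is correct for $t\le\tau$ and false for $t>\tau$. After $\tau$ the correlation is self-averaging, conditionally on the position, momentum and phase of the ray at time $\tau$. In particular, the modulus of the overlap of the two fields converges in probability to $e^{-\kappa(t-\tau)_+}$, while the modulus of its mean converges to $e^{-\kappa t}$. The mean correlation does not see the transition.

The closest earlier result is that of Bal, Komorowski and Ryzhik \cite{BKR}. They take a joint limit for mixtures of acoustic waves under the condition $\delta\ge|\log\eps|^{-2/3+\mu}$, which lies inside the region $\tau=\infty$. General theorems on the propagation of wave packets and observables \cite{CR,BoR} stop at or before the Ehrenfest time. The kinetic limits in \cite{EY,He}, and the lattice results in \cite{BDH}, concern wavelengths comparable to $\delta$, where there is no ray stage. The scale $\delta^{2/3}$ is that of the formation of random caustics \cite{KW}. The role of the Ehrenfest time in smooth disorder and in the decay of the overlap is discussed in the physics literature \cite{AL,JP,AGM}. We know of no earlier proof of the transition.

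The proof borrows several ideas. The backward step in the averaging, and the use of self-avoidance in $d\ge3$, come from \cite{KP,BKR,BR}. The decomposition of a propagator according to coarse histories is familiar from \cite{An}, and a phase space path expansion for random potentials appears in \cite{He}. Logarithmic test functions for two-point motions are used in \cite{BS}. We restrict ourselves to the Schr\"odinger equation and to media with isotropic covariances and a finite range of dependence. We do not treat the case $\tau=0$, which contains the power law relations between $\eps$ and $\delta$.

Section \ref{sec:model} introduces the model, recalls the ray limit and defines $\Lambda$. The main result, Theorem \ref{thm-main}, is in Section \ref{sec:main}. In Section \ref{sec:proof} we reduce it to estimates for rays and for waves, which are proved in Sections \ref{sec:rays} and \ref{sec:waves}.

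\section{The mismatched Schr\"odinger equations}\label{sec:model}

Let $d\ge3$. The two fields solve
\begin{align*}
&i\eps\partial_t\psi_\eps+\frac{\eps^2}{2}\Delta\psi_\eps-\sqrt\delta\,V\Big(\frac x\delta\Big)\psi_\eps=0,\\
&i\eps\partial_t\phi_\eps+\frac{\eps^2}{2}\Delta\phi_\eps-\Big[\sqrt\delta\,V\Big(\frac x\delta\Big)+\frac{\eps}{\sqrt\delta}S\Big(\frac x\delta\Big)\Big]\phi_\eps=0,
\end{align*}
which is the scaling of \cite{BR}. The common initial data is the wave packet
\[
\psi_\eps(0,x)=\phi_\eps(0,x)=\eps^{-d/4}f_0(x/\sqrt\eps)\,e^{ik_0\cdot x/\eps},\qquad |k_0|=1,
\]
where $f_0$ is a Schwartz function with $\|f_0\|_2=1$. The correlation is described by the cross Wigner transform
\[
W_\eps(t,x,k)=\int e^{ik\cdot y}\,\psi_\eps\Big(t,x-\frac{\eps y}2\Big)\,\bar\phi_\eps\Big(t,x+\frac{\eps y}2\Big)\frac{dy}{(2\pi)^d}.
\]

We call the real random field $(V,S)$ the medium. We assume that it is stationary and has mean zero. Its realizations are smooth, and each derivative is bounded by a deterministic constant. Its restrictions to any two sets at distance larger than one are independent. Finally, the covariances $R^{VV}$, $R^{SV}$ and $R^{SS}$ are radial and $R^{VV}\not\equiv0$. An example is a sum of small radial bumps with independent, bounded, centered amplitudes, placed at the points of a Mat\'ern hard-core process.

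\subsection{A review of the ray limit}

The ray issued from the center of the packet, and its phase, solve
\[
\dot X^\delta=K^\delta,\qquad \dot K^\delta=-\frac1{\sqrt\delta}\nabla V\Big(\frac{X^\delta}\delta\Big),\qquad \dot Z^\delta=\frac1{\sqrt\delta}S\Big(\frac{X^\delta}\delta\Big),
\]
with initial data $(0,k_0,0)$. For a unit vector $e$, set
\[
D=-\int_0^\infty\frac{e\cdot\nabla R^{VV}(re)}{r}\,dr>0,\qquad \kappa=\int_0^\infty R^{SS}(re)\,dr,\qquad\beta=\int_0^\infty r\,\Delta R^{SV}(re)\,dr.
\]

\begin{theorem}\label{thm-ray}{\rm\cite{KP,BR}}
As $\delta\to0$, the process $(X^\delta,K^\delta,Z^\delta)$ converges in law, in the space of continuous paths, to the diffusion $\omega=(X,K,Z)$ on $\Rm^d\times S^{d-1}\times\Rm$ with the generator
\[
{\cal L}=k\cdot\nabla_x+D\Delta_{S^{d-1}}+\kappa\,\partial_Z^2+\beta\,\partial_Z.
\]
\end{theorem}
The mixed derivative in the generator of \cite{BR} is absent because $R^{SV}$ is radial. We write $\bE$ for the expectation with respect to this diffusion, and $\E$ for that with respect to the medium. For $|k|\ne1$ we let $K/|K|$ have the same law as before and keep $|K|$ constant. Define
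\[
(P_ta)(x,k)=\bE_{x,k,0}\big[e^{iZ(t)}a(X(t),K(t))\big]=e^{(i\beta-\kappa)t}\,\bE_{x,k,0}\,a(X(t),K(t)).
\]
This is the semigroup of the Fokker-Planck equation with absorption found in \cite{BR}. The process $(X,K)$ satisfies H\"ormander's condition. By \cite{KS}, its transition density on $\Rm^d\times S^{d-1}$ obeys
\begin{equation}\label{density}
p_t\le C(1+t^{-m_0})
\end{equation}
for some $m_0>0$.

\subsection{A formal analysis of neighboring rays}\label{sub:formal}

The transverse displacement $\xi\in\Rm^{d-1}$ between two very close rays is driven by the Hessian of $V$, which acts as a white noise. In the time variable $\delta^{-2/3}t$ one formally obtains
\begin{equation}\label{linsde}
d\xi=p\,dt,\qquad dp=dB\,\xi.
\end{equation}
Here $B$ is a Brownian motion in the symmetric $(d-1)\times(d-1)$ matrices, with covariance per unit time
\[
\int_{\Rm}\partial_{ijmn}R^{VV}(re_d)\,dr=D_1(\delta_{ij}\delta_{mn}+\delta_{im}\delta_{jn}+\delta_{in}\delta_{jm}),\qquad D_1>0.
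\]
Let $Y(t)$ be the fundamental matrix of (\ref{linsde}) and ${\cal M}$ its generator. We define
\[
\Lambda=\lim_{t\to\infty}t^{-1}\,\bE\log\|Y(t)\|,
\]
where $\bE$ now refers to $B$. By scaling, $\Lambda=c_dD_1^{1/3}$ with $c_d$ depending only on $d$. A packet of width $\sqrt\eps$ should thus have width $\sqrt\eps\exp(\Lambda\delta^{-2/3}t)$ at time $t$, which suggests the value of $\tau$ given above. From this discussion we use only the following lemma.

\begin{lemma}\label{lem-f}
We have $\Lambda>0$. For each $\eta>0$ there is a smooth function $f_\eta$ of $w=(\xi,p)\ne0$, invariant under $O(d-1)$, such that $f_\eta(cw)=f_\eta(w)+\log c$ for $c>0$, and $|{\cal M}f_\eta-\Lambda|\le\eta$.
\end{lemma}
{\bf Proof.} The matrices $Y(t)$ are symplectic, have independent multiplicative increments, and have moments of all orders. The noise in (\ref{linsde}) is nondegenerate on symmetric matrices, so the noise and drift matrices generate the simple Lie algebra $sp(2d-2,\Rm)$. Hence the support of $Y(1)$ has nonempty interior and generates the symplectic group, which is noncompact and strongly irreducible. For such products, Furstenberg's theorems \cite[Chapter III]{BL} state that $\Lambda>0$ and that $N^{-1}\bE\log|Y(N)w|\to\Lambda$ uniformly for $|w|=1$. For a large integer $N$ take $f_\eta(w)=N^{-1}\int_0^N\bE\log|Y(t)w|\,dt$. Then ${\cal M}f_\eta=N^{-1}\bE\log(|Y(N)w|/|w|)$. $\Box$

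\section{The Ehrenfest transition}\label{sec:main}

\subsection{The main result}

\begin{theorem}\label{thm-main}
Let $\eps,\delta\to0$ in such a way that
\begin{equation}\label{tau}
\frac{\delta^{2/3}\log(1/\eps)}{2\Lambda}\to\tau\in(0,\infty].
\end{equation}
Then, for every $t>0$ and every smooth $a(x,k)$ that is bounded together with all its derivatives,
\begin{equation}\label{main}
\int a\,W_\eps(t)\,dx\,dk-e^{iZ^\delta(t\wedge\tau)}\,\big(P_{(t-\tau)_+}a\big)\big(X^\delta(t\wedge\tau),K^\delta(t\wedge\tau)\big)\to0
\end{equation}
in $L^2(\Omega)$. In particular, the integral converges in law to $e^{iZ(t\wedge\tau)}(P_{(t-\tau)_+}a)(X(t\wedge\tau),K(t\wedge\tau))$.
\end{theorem}

The ray in (\ref{main}) travels in the same realization of the medium as the waves. For $t\le\tau$ the limit of $W_\eps$ is a point mass with a random phase, as the two-stage procedure predicts. For $t>\tau$ it has a density on the energy shell, so the threshold is sharp. By the Markov property, the mean of the limit is $(P_ta)(0,k_0)$ for every $\tau$. The variance of the limit tends to zero as $\tau\to0$. The theorem is also new for a single field, that is, for $S=0$.

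\subsection{An example: the overlap of the two fields}

The choice $a=1$ gives
\[
\int\psi_\eps(t)\bar\phi_\eps(t)\,dx-\exp\big\{iZ^\delta(t\wedge\tau)+(i\beta-\kappa)(t-\tau)_+\big\}\to0.
\]
Therefore the Loschmidt echo $|\int\psi_\eps\bar\phi_\eps\,dx|^2$ converges in probability to $e^{-2\kappa(t-\tau)_+}$. It stays equal to one until $\tau$, and then decays exponentially. The phase behaves in the opposite way: it diffuses until $\tau$, and then only drifts.

\section{Proof of Theorem \ref{thm-main}}\label{sec:proof}

From now on we measure $x$ in units of $\delta$, while $t$ keeps its meaning. Set
\[
\lambda=\delta^{1/2},\qquad q=\delta^{1/6},\qquad L=\delta^{-2/3},\qquad h=\eps/\delta.
\]
By (\ref{tau}), $L^{-1}\log(1/h)\to2\Lambda\tau$. Powers of $\delta$ are thus negligible compared with powers of $h$ and of $e^L$. The two fields become $\psi^\sigma(t)=U^\sigma(t)\psi_0$, $\sigma=0,1$, where
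\[
U^\sigma(t)=\exp\Big\{-\frac{it}{h\delta}\Big(-\frac{h^2}2\Delta+\lambda V+\sigma h\lambda S\Big)\Big\},\qquad
\psi_0(x)=\Big(\frac\lambda{\sqrt h}\Big)^{d/2}f_0\Big(\frac{\lambda x}{\sqrt h}\Big)e^{ik_0\cdot x/h}.
\]
We write $U=U^0$ and $H(z)=|k|^2/2+\lambda V(x)$ for $z=(x,k)$. Let $\Phi_tz=(x_z(t),k_z(t))$ be the flow of $H/\delta$, and set
\[
Z_z(t)=\lambda^{-1}\int_0^tS(x_z(t'))\,dt',\qquad \omega_z(t)=(\delta x_z(t),k_z(t),Z_z(t)).
\]
The central ray starts at $z_0=(0,k_0)$, and $\omega_{z_0}=(X^\delta,K^\delta,Z^\delta)$. For a function $a$ of the macroscopic variables, $a(z)$ means $a(\delta x,k)$. Similarly, $\bE_z$ refers to the diffusion started at $(\delta x,k,0)$.

Let $G_z(y)=(\pi h)^{-d/4}e^{ik\cdot(y-x)/h-|y-x|^2/2h}$. The map $(\T\psi)(z)=(2\pi h)^{-d/2}\langle\psi,G_z\rangle$ is an isometry into $L^2(\Rm^{2d})$. By the Calder\'on-Vaillancourt theorem, the integral in (\ref{main}) equals $\langle a\T\psi^0(t),\T\psi^1(t)\rangle+O(h)$.

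\subsection{Before the transition}

Let $D\Phi_{t,t'}$ be the differential of the flow along a ray, from time $t'$ to time $t$. For a tangent vector $w\in\ker dH$, let $|w|_*$ be its distance to the line spanned by the Hamiltonian vector field.

\begin{proposition}\label{prop-lyap}
Let $T,\eta>0$. With probability tending to one, the central ray satisfies
\begin{equation}\label{upper}
\|D\Phi_{t,t'}\|\le e^{(\Lambda(t-t')+\eta)L},\qquad0\le t'\le t\le T,
\end{equation}
and there is a unit vector $w_0\in\ker dH(z_0)$ such that
\begin{equation}\label{lower}
|D\Phi_{T,0}\,w_0|_*\ge e^{(\Lambda T-\eta)L}.
\end{equation}
\end{proposition}

Fix a smooth cutoff $\chi$, equal to one on the ball of radius $1/2$ and supported in the unit ball. Let $U_z(t)$ be the propagator with $V(x)$ replaced by $\chi(x-x_z(t))V(x)$. It depends only on the medium within distance one of the ray from $z$. The next statement is deterministic.

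\begin{lemma}\label{lem-loc}
Fix $T>0$ and $0<\nu<1/2$. Suppose that the ray from $z$, $|k|\le2$, satisfies $\|D\Phi_{t,t'}\|\le B_0e^{b(t-t')}$ for $0\le t'\le t\le T$, with $B_0\ge1$ and $0\le b\le1/\delta$. Set $r(t)=\delta^{-2}B_0h^{1/2-\nu}e^{bt}$ and assume that $\delta^{-2}B_0r(T)\le1$. Let $\psi=G_z$, or $\psi=\psi_0$ and $z=z_0$. Then for $t\le T$, up to errors $O(h^\infty)$ in $L^2$, we have $U(t)\psi=U_z(t)\psi$, and $\T U(t)\psi$ is supported in
\[
\{z':\ |z'-\Phi_tz|\le r(t),\ \ |H(z')-H(z)|\le\delta^{-2}h^{1/2-\nu}\}.
\]
Moreover, $|\Phi_tz'-\Phi_tz|\le r(t)$ whenever $|z'-z|\le h^{1/2-\nu}$.
\end{lemma}

{\bf Proof of Theorem \ref{thm-main} for $t<\tau$.} Choose $\eta$ and $\nu$ with $\Lambda t+3\eta<(1-2\nu)\Lambda\tau$. On the event (\ref{upper}) with $T=t$, Lemma \ref{lem-loc} applies with $B_0=e^{\eta L}$ and $b=\Lambda L$. It shows that $\T\psi^0$ stays within distance $e^{-\eta L}$ of the central ray. By Duhamel's formula,
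\begin{equation}\label{phase}
\|\psi^1(t)-e^{-iZ^\delta(t)}\psi^0(t)\|\le\lambda^{-1}\int_0^t\big\|\big(S-S(x_{z_0}(t'))\big)\psi^0(t')\big\|\,dt'\to0.
\end{equation}
This gives (\ref{main}). $\Box$

\subsection{The histories}

After $\tau$ the wave depends on the medium in a macroscopic region. We will split it into finitely many pieces, each of which depends only on the medium in a thin tube.

Let $\theta$ be small and $\varrho=\theta^{1/3}$. Take a mesh $0=t_0<\dots<t_n$ with steps $\theta_j=t_{j+1}-t_j\in[\theta/2,\theta]$. Take finitely many smooth functions $\chi_c\ge0$ of the macroscopic variables, indexed by cells $c$. Each is supported in a ball of radius $\theta^2$ with center $(x_c,e_c)$, $|e_c|=1$. Their sum is at most one, and equals one near $\{|x|\le2t_n+1\}\times S^{d-1}$.

The tube ${\cal T}_{j,c}$ is the set of points within distance $10\theta\varrho$ of the segment $x_c+[0,\theta_j]e_c$. A sequence $\gamma=(c_0,\dots,c_{j-1})$, of length $|\gamma|=j$, is \emph{admissible} if
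\[
{\rm dist}({\cal T}_{i,c_i},{\cal T}_{m,c_m})\ge\theta\varrho\qquad\hbox{whenever }m\le i-2.
\]
All sums over $\gamma$ are over admissible sequences.

For a path $\omega$ on one step, let $g(\omega)\in[0,1]$ be a Lipschitz function of $\sup_t|K(t)-K(0)|$. It equals one when this quantity is at most $\varrho/2$, and zero when it is at least $\varrho$. Set
\[
m_\gamma(\omega)=\prod_{i<|\gamma|}\chi_{c_i}(\omega(t_i))\,g(\omega|_{[t_i,t_{i+1}]}),\qquad M_j=\sum_{|\gamma|=j}m_\gamma.
\]
Then $1=M_0\ge M_1\ge\dots\ge M_n\ge0$. A ray with $m_\gamma\ne0$ stays in the tubes of $\gamma$.

\begin{lemma}\label{lem-avoid}
We have $\bE(1-M_n)\le C\theta^{7/6}$, with $C$ depending on $t_n$ but not on $\theta$.
\end{lemma}
{\bf Proof.} The probability that $g<1$ on some step is $O(\theta^\infty)$. If this does not happen, then $M_n=1$ unless two of the segments $X(t_i)+[0,\theta_i]K(t_i)$, with indices $m\le i-2$, come within distance $25\theta\varrho$ of each other. Let $\alpha_0=1/(6m_0)$.

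Suppose that $t_i-t_m\le\theta^{\alpha_0}$. Outside an event of probability $O(\theta^\infty)$, $K$ stays within $1/10$ of $K(t_m)$ on $[t_m,t_i]$. The two segments are then at distance at least $\theta/4$.

Suppose that $t_i-t_m>\theta^{\alpha_0}$. Given $\omega(t_m)$ and $K(t_i)$, the point $X(t_i)$ must lie within distance $25\theta\varrho$ of a parallelogram with sides at most $\theta$. By (\ref{density}) this has probability at most $C\theta^{-1/6}\theta^2(\theta\varrho)^{d-2}$. We sum over the $O(\theta^{-2})$ pairs and use $d\ge3$. $\Box$

\subsection{After the transition}

Let $\tau\le t<\infty$ and $t_n=t$. If $t>\tau$, choose the mesh so that $t_J=\tau-\theta/100$ for some $J$. If $t=\tau$, take $J=n-1$. The parameter $\theta$ is small compared with $\tau$, and is kept fixed as $\eps\to0$. Put
\[
\varpi=\Lambda(\tau-t_J),\qquad\eta=\varpi/100.
\]
Let ${\cal E}$ be the event that (\ref{upper}) and (\ref{lower}) hold with $T=t_J$. On ${\cal E}$, Lemma \ref{lem-loc} with a small $\nu$ gives the localization radius
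\begin{equation}\label{radius}
r(t')\le e^{(\Lambda(t'-\tau)+3\eta)L},\qquad t'\le t_J.
\end{equation}
Let $z_J=\Phi_{t_J}z_0$ and
\[
{\cal N}=\{z:\ |z-z_J|\le e^{(-\varpi+3\eta)L},\ |H(z)-H(z_0)|\le h^{1/3}\}.
\]
For $|\gamma|=J$ we define
\begin{equation}\label{PsiJ}
\Psi^\sigma_\gamma=\one_{\cal E}\,m_\gamma(\omega_{z_0})\,e^{-i\sigma Z^\delta(t_J)}\,\one_{\cal N}\,\T U_{z_0}(t_J)\psi_0.
\end{equation}

On a step $j\ge J$, let $\cR$ be the set of regular points, that is, of the $z$ such that $|k|\le2$ and $\|D\Phi_{t',t''}\|\le h^{-1/50}$ for $0\le t''\le t'\le\theta_j$. For $t'\le\theta_j$, let ${\cal K}_{t'}$ be the operator with the kernel
\[
{\cal K}_{t'}(z',z)=(2\pi h)^{-d/2}\,\big(\T U_z(t')G_z\big)(z')\,\one\{|z'-\Phi_{t'}z|\le h^{2/5}\}\,\one_\cR(z).
\]
We apply Lemma \ref{lem-loc} with $b=0$ and $\nu=1/100$, and estimate the Hilbert-Schmidt norm of the error. On functions supported in a cell, this gives
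\begin{equation}\label{K}
{\cal K}_{t'}=\T U(t')\T^*\one_\cR+O(h^\infty)
\end{equation}
in operator norm. For admissible $\gamma c$ with $|\gamma|=j\ge J$, we define recursively
\begin{equation}\label{Psi}
\Psi^\sigma_{\gamma c}={\cal K}_{\theta_j}\big(e^{-i\sigma Z_z(\theta_j)}\chi_c(z)\,g(\omega_z)\,\Psi^\sigma_\gamma(z)\big).
\end{equation}
For small $\eps$ these functions have norm at most $2$, and they are supported in $\{|H-H(z_0)|\le2h^{1/3}\}$. For $|\gamma|=j$, let $\cP_\gamma$ be the set of points within distance one of the sets $\delta^{-1}{\cal T}_{m,c_m}$, $m\le j-2$.

\begin{lemma}\label{lem-adapt}
If $z=(x,k)\in{\rm supp}\,\chi_c$, then $\Psi^\sigma_\gamma(z)$ is determined by the medium in the set $\cP_\gamma\cup\{x':x'\cdot e_c\le x\cdot e_c+3\}$.
\end{lemma}
{\bf Proof.} By induction, each $\Psi^\sigma_\gamma$ is determined by the medium within distance one of the tubes of $\gamma$. The steps before the last one therefore involve only $\cP_\gamma$. On the last step, only rays that have $g\ne0$ and end within distance one of $z$ contribute to (\ref{PsiJ}) or (\ref{Psi}). Such rays move forward in the direction $e_c$, so their unit neighborhoods lie in the stated half-space. Whether a ray is of this type is also decided by the medium in that half-space. $\Box$

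\medskip
A functional $F$ of paths on $[0,\theta_j]$ is called \emph{local} if it is bounded, uniformly continuous, and depends only on the path stopped when $|K-K(0)|$ reaches $\varrho$. Below, $o(1)$ denotes a term that tends to zero in mean square.

\begin{proposition}\label{prop-step}
Let $\gamma c$ and $\gamma'c'$ be admissible, $|\gamma|=|\gamma'|=j\ge J$. Let $\sigma,\sigma'\in\{0,1\}$ and $\Theta=\chi_c\chi_{c'}\Psi^\sigma_\gamma\overline{\Psi^{\sigma'}_{\gamma'}}$.

(i) We have $\Psi^\sigma_{\gamma c}=\T U^\sigma(\theta_j)\T^*\big(\chi_c\,g(\omega_z)\Psi^\sigma_\gamma\big)+o(1)$ in $L^2(\Rm^{2d})$.

(ii) If $a$ is bounded and uniformly continuous, then
\[
\langle a\Psi^\sigma_{\gamma c},\Psi^{\sigma'}_{\gamma'c'}\rangle=\int a(\Phi_{\theta_j}z)\,e^{i(\sigma'-\sigma)Z_z(\theta_j)}g(\omega_z)^2\,\Theta(z)\,dz+o(1).
\]

(iii) If $F$ is local, then $\E\int(F(\omega_z)-\bE_zF)\,\Theta(z)\,dz\to0$. The same is true with $|\Theta|$ in place of $\Theta$.

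(iv) If $F$ is local and $j>J$, then $\int(F(\omega_z)-\bE_zF)\,\Theta(z)\,dz=o(1)$.
\end{proposition}

{\bf Proof of Theorem \ref{thm-main} for $t\ge\tau$.} We first show that the admissible histories carry almost the whole wave. Apply (ii) and (iii) backward from step $j-1$ to step $J$, and then use (\ref{PsiJ}) and Theorem \ref{thm-ray}. We obtain
\begin{equation}\label{mean}
\E\langle a\Psi^\sigma_\gamma,\Psi^\sigma_{\gamma'}\rangle\to\bE\big[m_\gamma m_{\gamma'}\,a(\omega(t_j))\big],\qquad|\gamma|=|\gamma'|=j.
\end{equation}
Let $E_j$ be the norm of $\T\psi^\sigma(t_j)-\sum_{|\gamma|=j}\Psi^\sigma_\gamma$ in $L^2(\Omega\times\Rm^{2d})$. By Lemma \ref{lem-loc} and (\ref{phase}), $\limsup E_J^2\le\bE(1-M_J)$. Let $b_\gamma$ be the sum of the $\chi_c$ for which $\gamma c$ is admissible. Since $\T U^\sigma\T^*$ is a contraction, (i) gives
\[
E_{j+1}\le E_j+\Big\|\sum_\gamma(1-b_\gamma)\Psi^\sigma_\gamma\Big\|+\Big\|\sum_\gamma b_\gamma(1-g)\Psi^\sigma_\gamma\Big\|+o(1).
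\]
We expand the squares of the two norms. For the first we use (\ref{mean}). For the second we first use (iii) with $F=(1-g)^2$, and then (\ref{mean}). The limits are the second moments of $\sum m_\gamma(1-b_\gamma)$ and of $\sum m_\gamma b_\gamma(1-g)$. These two variables are nonnegative and add up to $M_j-M_{j+1}\le1$. The Cauchy-Schwarz inequality and Lemma \ref{lem-avoid} now give
\begin{equation}\label{En}
\limsup_{\eps\to0}E_n\le C\big(n\,\bE(1-M_n)\big)^{1/2}\le C\theta^{1/12}.
\end{equation}

Next we compute the correlation of the pieces. Let $\mu=\one_{\cal E}|\T\psi^0(t_J)|^2dz$. Define a random measure $Q$ on paths, of mass at most one, as follows. Until $t_J$ the path is $\omega_{z_0}$. On step $J$ it is $\omega_z$, with $z$ distributed according to $\mu$ and with the phase shifted by $Z^\delta(t_J)$. After $t_{J+1}$ it continues as the limit diffusion. Apply (ii) and (iv) on the steps $j>J$, and (ii) on step $J$. This yields
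\begin{equation}\label{Q}
\sum_{|\gamma|=|\gamma'|=n}\langle a\Psi^0_\gamma,\Psi^1_{\gamma'}\rangle=\int M_n^2\,e^{iZ(t)}a(\omega(t))\,dQ+o(1).
\end{equation}
The same computation with $a=1$ and $\sigma=\sigma'$, together with (\ref{mean}), shows that $\E\int M_n^2\,dQ\to\bE M_n^2\ge1-C\theta^{7/6}$. We may thus remove $M_n^2$ from (\ref{Q}), with a mean error $O(\theta^{7/6})$. What remains is
\[
e^{iZ^\delta(t_J)}\int e^{iZ_z(\theta_J)}\,(P_{t-t_{J+1}}a)(\Phi_{\theta_J}z)\,d\mu(z).
\]
Where $M_{J+1}\ne0$, the macroscopic position and the momentum change by $O(\varrho)$ on step $J$. By (iii), $\limsup\E\int M_{J+1}^2|e^{iZ_z(\theta_J)}-1|\,dQ\le C\sqrt\theta$. The increments of the central ray between $t_J$ and $\tau$ are small in probability by Theorem \ref{thm-ray}. Finally, $P_ta(x,k)$ is uniformly continuous in $(t,x,k)$ for bounded $t$ and $|k|$ near one.

Together with (\ref{En}), this shows that the upper limit of the $L^1(\Omega)$ norm of the difference in (\ref{main}) tends to zero with $\theta$. That difference is bounded and does not depend on $\theta$. $\Box$

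\section{The estimates for the rays}\label{sec:rays}

\subsection{Rays in a fresh medium}\label{sub:fresh}

Fix a step $j$, a cell $c$ and $e=e_c$. Write $x=(s,y)$ with $s=x\cdot e$, and $k_e=k\cdot e$. We use the level $s$ as the evolution variable and follow one or two rays that start in ${\rm supp}\,\chi_c$ with energy $1/2+O(\lambda)$. At most $2/\delta$ levels are involved.

We \emph{switch} a ray when $|k-e|$ reaches $2\varrho$ or when its clock reaches $\theta_j$. From then on it moves in an independent copy of the medium, with a different copy for each ray. We also multiply the right sides of the equations for $k$ and $Z$ by a smooth cutoff $\vartheta(k)$, equal to one for $|k-e|\le1/10$ and to zero for $|k-e|\ge1/5$. Neither modification changes the value of a local functional.

Let $\cP$ be a deterministic set from which the rays stay at distance at least $100$ until they are switched. Let $\cF_s$ be generated by the medium in $\cP\cup\{x\cdot e\le s\}$ and by the copies in $\{x\cdot e\le s\}$. The rays are adapted to $\cF_s$. The medium that they meet above the level $s+1$ is independent of $\cF_s$.

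We will take $\cP=\cP_\gamma$ with $\gamma c$ admissible, or $\cP=\cP_\gamma\cup\cP_{\gamma'}$ with $\gamma c$ and $\gamma'c'$ admissible and the rays starting in both cells. An unswitched ray then stays in ${\cal T}_{j,c}$, and in the second case also in ${\cal T}_{j,c'}$, so the condition on $\cP$ holds. All estimates below are conditional on $\cF_{s_0}$, for a level $s_0$ at which the state is known. They are uniform in that state and in the conditioning.

For an adapted process $\Gamma$ with $|\Gamma|\le C_*$, set $\bar\Gamma(s)=\E[\Gamma(s)|\cF_{s-3}]$. The integrals of $\Gamma-\bar\Gamma$ over unit intervals form four sequences of martingale differences. On any interval of $N$ levels, Azuma's inequality therefore gives
\begin{equation}\label{azuma}
\mathbb P\Big\{\sup_{s_1<s_2}\Big|\int_{s_1}^{s_2}(\Gamma-\bar\Gamma)\,ds\Big|>C_*(C+\ell\sqrt N)\Big\}\le Ce^{-c\ell^2},\qquad\ell>0.
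\end{equation}
When we compute $\bar\Gamma(s)$, we ignore a switch or a stopping between the levels $s-3$ and $s$, and we ignore the first three levels. This changes the integrals by $O(C_*)$.

Along the rays, $d/ds={\cal A}+\lambda{\cal B}$, where
\[
{\cal A}=\sum_{\rm rays}\frac{k\cdot\nabla_x+\delta\partial_t}{k_e},\qquad{\cal B}=\sum_{\rm rays}\frac{\vartheta(k)}{k_e}\big(-\nabla V(x)\cdot\nabla_k+S(x)\partial_Z\big).
\]
Let $f\in C^3_b$ be a function of the variables $(\delta x,t,k,Z)$ of the rays. Duhamel's formula gives
\[
({\cal B}f)(s)=(e^{3{\cal A}}{\cal B}f)(s-3)+\lambda\int_0^3\big(e^{(3-r){\cal A}}{\cal B}e^{r{\cal A}}{\cal B}f\big)(s-3)\,dr+O(\lambda^2).
\]
The first term has conditional mean zero. The integrand is bilinear in the medium at the levels $s-r$ and $s$. For $r\le3/2$ both factors are independent of $\cF_{s-3}$. For $r>3/2$ the factor at level $s$ is centered and independent of $\cF_{s-r}$. In both cases the conditional mean is the plain mean. Thus, for $\Gamma=df/ds$,
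\begin{equation}\label{macro}
\bar\Gamma(s)=\delta\Big(\sum_{\rm rays}\tilde{\cal L}f+{\cal C}f\Big)(s-3)+O(\lambda^3).
\end{equation}
Here ${\cal C}f$ collects the terms that involve both rays. It is bounded, and it vanishes if one ray has been switched or if the rays are more than $10$ apart. The one-ray operator $\tilde{\cal L}$ has smooth coefficients, and its martingale problem is well posed.

To identify $\tilde{\cal L}$ where $\vartheta=1$, change the variable $r\to k_er$ before applying the outer ${\cal B}$. We get
\[
k_e\tilde{\cal L}=\partial_t+k\cdot\nabla_x-\nabla_k\cdot\Big(\int_0^\infty\nabla^2R^{VV}(rk)\,dr\Big)\nabla_k+\int_0^\infty r\Delta R^{SV}(rk)\,dr\,\partial_Z+\int_0^\infty R^{SS}(rk)\,dr\,\partial_Z^2.
\]
The two mixed terms cancel because $R^{SV}$ is radial. On the unit sphere the right side is $\partial_t+{\cal L}$.

By (\ref{azuma}) with $C_*=C\lambda$, and (\ref{macro}), the macroscopic paths are tight. For one ray, every limit solves the martingale problem for $\tilde{\cal L}$. Writing $s_z$ for the level of $z$, we conclude that
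\begin{equation}\label{oneray}
\E[F(\omega_z)\,|\,\cF_{s_z+3}]-\bE_zF\to0
\end{equation}
uniformly, for every local $F$.

\subsection{The proof of Proposition \ref{prop-lyap}}

Let $v=dy/ds$. An unswitched ray with energy $E$ satisfies
\[
\frac{dv}{ds}=\frac{\lambda A(s,y,v)}{2E-2\lambda V(s,y)},\qquad A=-(1+|v|^2)(\nabla_yV-v\,\partial_sV).
\]
For a second ray $(\hat y,\hat v,\hat E)$ at the same level, set $\xi=\hat y-y$, $p=q^{-2}(\hat v-v)$ and $w=(\xi,p)$. Since $\lambda=q^3$,
\begin{equation}\label{diff}
\xi'=q^2p,\qquad p'=q\,[A(s,\hat y,\hat v)-A(s,y,v)]+O(q^4).
\end{equation}
If $h^{1/5}\le|w|\le1$ and $|\hat E-E|\le h^{1/4}$, we have the more precise equation
\begin{equation}\label{diff2}
p'=q\,[A(s,y+\xi,v)-A(s,y,v)]+O(q^3|w|).
\end{equation}
For the linearized flow at fixed energy, $p'=q\,\nabla_yA\,\xi+O(q^3|w|)$. The corresponding $|w|$ is comparable to the norm $|\cdot|_*$ within a factor $Cq^{-2}$.

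Let $\hat k=(1,v)/\sqrt{1+|v|^2}$ and let $\Pi$ be the orthogonal projection onto $\hat k^\perp$. We regard $\xi$ and $p$ as vectors in $e^\perp$. By the invariance of $f_\eta$, the function
\[
\mathfrak f(v,w)=f_\eta(\Pi\xi,\hat k_e\Pi p)=\log|w|+O(1)
\]
is well defined and smooth for $w\neq0$.

\begin{lemma}\label{lem-drift}
Let $\Gamma=d\mathfrak f/ds$. Under (\ref{diff2}) we have $|\Gamma|\le C_\eta q$ and
\[
\big|\bar\Gamma-q^2\Lambda/\hat k_e\big|\le q^2(2\eta+C_\eta|w|+C_\eta q).
\]
For the linearized flow the same holds without the term $C_\eta|w|$.
\end{lemma}
{\bf Proof.} The derivatives of $\mathfrak f$ of order $m$ in $w$ are $O(|w|^{-m})$. Over three levels, $\xi$ changes by $O(q^2|w|)$, $p$ changes by $O(q|w|)$, and $(y,v)$ differs from free motion by $O(q^3)$. We expand $\nabla_p\mathfrak f$ to first order in the increment of $p$, and take conditional means as in Section \ref{sub:fresh}. This gives
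\begin{equation}\label{gen}
\bar\Gamma=q^2\Big(p\cdot\nabla_\xi\mathfrak f+\frac12Q_v(\xi):\nabla_p^2\mathfrak f\Big)+O(q^3),\qquad Q_v(\xi)=\int_\Rm\E[A_\xi(0)\otimes A_\xi(r)]\,dr,
\end{equation}
where $A_\xi(r)=A(r,rv+\xi,v)-A(r,rv,v)$.

Replacing $A_\xi$ by its linearization in $\xi$ changes $Q_v$ by $O(|\xi|^3)$. We have $\Pi A=-\hat k_e^{-2}\Pi\nabla V$. Derivatives in the direction $\hat k$ integrate to zero in (\ref{gen}), so $\xi$ may be replaced by $\Pi\xi$. In the variables $(\Pi\xi,\hat k_e\Pi p)$ the linearized operator is therefore ${\cal M}/\hat k_e$. Lemma \ref{lem-f} concludes the proof. $\Box$

\medskip
Note that $q^2ds/\hat k_e=L(1+O(\lambda))\,dt$. We apply (\ref{azuma}) with $C_*=C_\eta q$, $N=2/\delta$ and $\ell$ a small multiple of $\sqrt L$. Since $\eta$ is arbitrary, we obtain the following. For any $\eta>0$, and any tangent vector $w\in\ker dH$ with $|w|_*\ne0$ that is known at the initial level, with probability at least $1-Ce^{-cL}$ we have
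\begin{equation}\label{lln}
\Big|\log\frac{|w(t)|_*}{|w(t')|_*}-\Lambda L(t-t')\Big|\le\eta L
\end{equation}
for all times $t'\le t$ before the switch. We apply this to a basis at each integer level and take a union bound. It follows that, with probability $1-o(1)$, the norm of $D\Phi_{t,t'}$ with respect to $|\cdot|_*$ is at most $e^{(\Lambda(t-t')+2\eta)L}$ for all such times.

The linearized flow transports the Hamiltonian vector field and conserves $dH$. In an adapted moving frame its generator is block triangular, with bounded off-diagonal blocks. The diagonal blocks are $0$, the generator on the quotient space, and $0$. By Duhamel's formula, the bound in $|\cdot|_*$ therefore implies the same bound for the full norm, up to a factor $C\delta^{-2}$. In particular, if $\theta<\tau/50$, then
\begin{equation}\label{regular}
\mathbb P\{g(\omega_z)\ne0,\ z\notin\cR\,|\,\cF_{s_z+3}\}\to0
\end{equation}
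uniformly.

Now consider the central ray on a mesh with $t_n=T$. Let $\gamma c$ be admissible with $|\gamma|=j$, and take $\cP=\cP_\gamma$. Consider the event that $m_\gamma(\omega_{z_0})\chi_c(\Phi_{t_j}z_0)\ne0$ and that the level of $\Phi_{t_j}z_0$ lies in $(m-1,m]$. As in Lemma \ref{lem-adapt}, this event and the past of the ray on it are $\cF_m$-measurable. So the above bounds apply on step $j$. For the lower bound, we use (\ref{lln}) for the image of one vector $w_0$ orthogonal to the Hamiltonian vector field.

There are finitely many $\gamma$. We multiply the bounds over the $n$ steps, with $\eta$ replaced by $\eta/(4n)$. By Theorem \ref{thm-ray} and Lemma \ref{lem-avoid}, the probability that (\ref{upper}) or (\ref{lower}) fails is at most
\[
\E\big(1-M_n(\omega_{z_0})\big)+o(1)\le C\theta^{7/6}+o(1).
\]
Letting $\theta\to0$ proves Proposition \ref{prop-lyap}. $\Box$

\subsection{The separation of two rays}

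For a set ${\cal O}$, let $\occ({\cal O})$ be $\delta$ times the measure of the set of levels, before either ray is switched, at which $w\in{\cal O}$. We write $\langle p\rangle=(1+|p|^2)^{1/2}$.

\begin{lemma}\label{lem-sep}
Let $0<\alpha\le\Lambda\tau/4$. Suppose that $|\hat E-E|\le h^{1/4}$ and that $|\hat y-y|+|\hat v-v|\ge e^{-\alpha L}$ at the level $s_0$. Then the contribution to $\occ\{|\xi|\le10\}$ of the levels above $s_0+3\alpha/(\Lambda\delta)$ tends to zero in mean.
\end{lemma}
{\bf Proof.} We use three test functions. The first is
\[
f=\frac{\xi\cdot p}{(\rho^2+|\xi|^2)^{1/2}\langle p\rangle},\qquad\hbox{for which}\qquad p\cdot\nabla_\xi f\ge\frac{\rho^2|p|^2}{(\rho^2+|\xi|^2)^{3/2}\langle p\rangle}.
\]
This function and its derivatives in $p$ are bounded uniformly in $\rho$. By (\ref{diff}) and the backward step, the conditional mean of $p'\cdot\nabla_pf$ is $O(q^2+q^4/\rho)$. Integrating $df/ds$, we get
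\begin{equation}\label{occ1}
\E\,\occ\{|\xi|\le\rho,\ |p|\ge r\}\le C\rho\langle r\rangle/r^2+o(1).
\end{equation}

The second test function is $\langle p\rangle$, which is at most $Cq^{-2}=o(L)$. Fix a large $N'$. Where $|p|\le N'$, the conditional mean of its derivative is $\frac12q^2Q_v(\xi):\nabla^2\langle p\rangle+o(q^2)$, as in (\ref{gen}). Elsewhere it is at least $-Cq^2/N'-o(q^2)$, since $\nabla^2\langle p\rangle=O(1/|p|)$. We have $\nabla^2\langle p\rangle\ge\langle p\rangle^{-3}I$ and $Q_v\ge0$. Moreover, ${\rm tr}\,Q_v(\xi)$ is comparable to
\[
\int_{\hat k^\perp}|\zeta|^2(1-\cos(\zeta\cdot\xi))\,\hat R^{VV}(\zeta)\,d\zeta,
\]
which is bounded below for $|\xi|\ge\rho$. Letting $N'\to\infty$ after $\eps\to0$, we find that for all $\rho$ and $N$,
\begin{equation}\label{occ2}
\E\,\occ\{|\xi|\ge\rho,\ |p|\le N\}\to0.
\end{equation}
Combine (\ref{occ2}) with (\ref{occ1}), used for the pairs $(\rho,r)$ and $(10,N)$. Then let $\rho\to0$ and $N\to\infty$. This gives
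\begin{equation}\label{occ3}
\E\,\occ\{|\xi|\le10,\ |w|\ge2r\}\to0\qquad\hbox{for every }r>0.
\end{equation}

The third test function is $f=\varphi(\mathfrak f)$, where $\mathfrak f$ is built with $\eta=\Lambda/8$. The function $\varphi$ is smooth and nondecreasing, is the identity below $l_0$, and is constant above $l_0+1$. We take $l_0$ so negative that Lemma \ref{lem-drift} gives a drift of at least $q^2\Lambda/2$ when $\mathfrak f\le l_0$. We stop if $|w|$ falls to $h^{1/5}$. In the transition region the drift is $O(q^2)$, and the time spent there is negligible by (\ref{occ3}). By (\ref{azuma}), with probability tending to one,
\begin{equation}\label{growth}
f(s_2)-f(s_1)\ge\frac\Lambda2\,q^2\,\big|\{s\in[s_1,s_2]:\mathfrak f\le l_0\}\big|-o(L)
\end{equation}
for all $s_1<s_2$ before the stopping or the first switch.

Initially $f\ge-\alpha L-C$. Since $h^{1/5}=e^{-(2\Lambda\tau/5+o(1))L}$, inequality (\ref{growth}) shows that the stopping does not occur. Also, $f$ is bounded above. So, unless a ray is switched first, $\mathfrak f$ exceeds $l_0$ at some level $s_1\le s_0+3\alpha/(\Lambda\delta)$; otherwise $f$ would increase by $3\alpha L/2-o(L)$. Applying (\ref{growth}) from $s_1$ on, we see that the later levels contribute $o(1)$ to $\occ\{\mathfrak f\le l_0\}$. The rest of the set $\{|\xi|\le10\}$ is covered by (\ref{occ3}). $\Box$

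\medskip
For a local $F$ and $0\le u<\theta_j$, let $F_u(\omega)$ be the mean of $F$ when $\omega|_{[0,u]}$ is continued by the limit diffusion. The diffusion is invariant under rigid motions, so $F_u$ is again local. Put $\Delta_u(z)=F(\omega_z)-F_u(\omega_z)$.

Let $s_z\le s_{z'}$. We call the pair $(z,z')$ \emph{$\alpha$-close} if, at the level $s_0=s_{z'}+3$, neither ray has been switched and $|\hat y-y|+|\hat v-v|<e^{-\alpha L}$. This is an $\cF_{s_0}$-measurable event.

\begin{lemma}\label{lem-two}
Let $0<\alpha\le\Lambda\tau/4$ and $u\ge4\alpha/\Lambda$. On the event that $|H(z)-H(z')|\le h^{1/4}$ and the pair is not $\alpha$-close, we have $\E[\Delta_u(z)\overline{\Delta_u(z')}\,|\,\cF_{s_0}]\to0$ uniformly.
\end{lemma}
{\bf Proof.} Consider any sequence of such conditionings. By tightness, we may assume that the two macroscopic paths above the level $s_0$ converge in law. Given $\cF_{s_0}$, the variable $\Delta_u(z)$ is a functional of the future of the first path. These functionals are uniformly bounded and equicontinuous, so we may assume that they converge as well.

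By (\ref{macro}) and Lemma \ref{lem-sep}, the term ${\cal C}$ disappears in the limit above the macroscopic level $\delta s_0+3\alpha/\Lambda$. From that level on, the two limit paths are conditionally independent diffusions. Since $k_e\ge4/5$, the second path has reached that level by its time $u$. By the strong Markov property, the limit of $\Delta_u(z')$ has mean zero given the whole first path and the second path up to time $u$. $\Box$

\section{The estimates for the waves}\label{sec:waves}

\subsection{The proof of Lemma \ref{lem-loc}}

We use the standard bound for the propagation of coherent states over a bounded microscopic time \cite{CR,Ta}. For $0\le t\le\delta$ and every $N$,
\[
|\langle U(t)G_z,G_{z'}\rangle|\le C_N\big(1+h^{-1/2}|z'-\Phi_tz|\big)^{-N},
\]
where $C_N$ depends only on the bounds for the derivatives of $V$. By Schur's test, the part of the contraction $\T U(t)\T^*$ that comes from $|z'-\Phi_tz|>h^{1/2-\nu}$ has norm $O(h^\infty)$. Also, $\T\psi$ is supported within distance $h^{1/2-\nu}$ of $z$, up to $O(h^\infty)$.

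We iterate this $O(1/\delta)$ times. Up to $O(h^\infty)$, the function $\T U(t)\psi$ is then supported on the endpoints of pseudo-orbits. These are sequences that start within distance $h^{1/2-\nu}$ of $z$, and at each step follow the flow and then jump by at most $h^{1/2-\nu}$. Each jump changes the energy by $O(h^{1/2-\nu})$.

Let $w(t)$ be the displacement of a pseudo-orbit from the ray. At each step it follows the linearized flow with an error $O(h^{1/2-\nu}+|w|^2)$. If $|w|\le r$ at the earlier steps, then
\[
|w(t)|\le C\sum_{t'}B_0e^{b(t-t')}\big(h^{1/2-\nu}+r(t')^2\big)\le C\delta\,r(t)+C\delta^{-1}B_0r(T)r(t)\le r(t).
\]
This proves the localization. It also proves the last claim, since true orbits are pseudo-orbits.

It follows that $U(t)\psi$ is $O(h^\infty)$ outside the ball $|x-x_z(t)|\le2r(t)$. Duhamel's formula then gives $U(t)\psi=U_z(t)\psi+O(h^\infty)$. $\Box$

\subsection{The transport over one step}

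We prove parts (i) and (ii) of Proposition \ref{prop-step}. We need an elementary fact. Let $a_1$ and $a_2$ be real functions, and let the kernel of a bounded operator ${\cal K}$ vanish unless $|a_1(z')-a_2(z)|\le r$. Then
\begin{equation}\label{band}
\|a_1{\cal K}-{\cal K}a_2\|\le4r\|{\cal K}\|.
\end{equation}
Indeed, rounding $a_1$ and $a_2$ down to multiples of $r$ costs $2r\|{\cal K}\|$. With respect to the level sets of the rounded functions, ${\cal K}$ is block tridiagonal. Each of its two off-diagonal parts has norm at most $\|{\cal K}\|$, and this gives (\ref{band}). Complex functions are treated through their real and imaginary parts.

Let $f$ be supported in $\cR\cap{\rm supp}\,\chi_c$, with $\|f\|\le2$. By (\ref{K}) and (\ref{band}),
\begin{equation}\label{egorov}
a\,\T U(\theta_j)\T^*f=\T U(\theta_j)\T^*(a\circ\Phi_{\theta_j})f+o(1).
\end{equation}
We also have $\|\T S-S\T\|\le C\sqrt h$. In the same way we thus get
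\[
\|SU(t)\T^*f-U(t)\T^*S(x_z(t))f\|\le Ch^{2/5},\qquad t\le\theta_j.
\]
Therefore $U(t)\T^*e^{-iZ_z(t)}f$ solves the equation for $\psi^1$ up to a small error, and Duhamel's formula gives
\begin{equation}\label{mismatch}
\|U^1(\theta_j)\T^*f-U(\theta_j)\T^*e^{-iZ_z(\theta_j)}f\|\le C\lambda^{-1}h^{2/5}.
\end{equation}
Next, Lemma \ref{lem-adapt} allows us to condition on $\cF_{s_z+3}$ under the integral in $z$. Then (\ref{regular}) yields
\begin{equation}\label{irreg}
\E\,\|\one_{\cR^c}\,\chi_c\,g(\omega_z)\Psi^\sigma_\gamma\|^2\to0.
\end{equation}
Part (i) follows from (\ref{K}), (\ref{mismatch}) and (\ref{irreg}). Together with (\ref{PsiJ}), it shows that $\T\T^*\Psi^\sigma_\gamma=\Psi^\sigma_\gamma+o(1)$ for all $\gamma$.

For part (ii), set
\[
F(z)=e^{-i\sigma Z_z(\theta_j)}\chi_c(z)g(\omega_z),\qquad f=\one_\cR F\Psi^\sigma_\gamma,
\]
and define $F'$ and $f'$ in the same way from $\sigma'$, $\gamma'$ and $c'$. By (\ref{K}), (\ref{egorov}) and the unitarity of $U$,
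\[
\langle a\Psi^\sigma_{\gamma c},\Psi^{\sigma'}_{\gamma'c'}\rangle=\langle(a\circ\Phi_{\theta_j})f,\ \one_\cR\T\T^*f'\rangle+o(1).
\]
Up to an operator of norm $O(h^\infty)$, the kernel of $\T\T^*$ is supported in $|z-z'|\le h^{0.49}$. By the last claim of Lemma \ref{lem-loc}, $F'$ varies by $o(1)$ over this distance from a point of $\cR$. Hence (\ref{band}) gives $\|\one_\cR[\T\T^*,F']\|\to0$. Using (\ref{irreg}) we conclude that
\[
\one_\cR\T\T^*f'=\one_\cR\T\T^*F'\Psi^{\sigma'}_{\gamma'}+o(1)=\one_\cR F'\T\T^*\Psi^{\sigma'}_{\gamma'}+o(1)=f'+o(1).
\]
One more use of (\ref{irreg}) removes $\one_\cR$ and proves (ii).

\subsection{The spreading of the packet}

We now show that at time $t_J$ the packet is not narrower than Section \ref{sub:formal} predicts. This is the only place where the lower bound (\ref{lower}) is used. Recall that $\mu=\one_{\cal E}|\T\psi^0(t_J)|^2dz$.

\begin{lemma}\label{lem-spread}
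Let $t>\tau$ and $\alpha=3\varpi/2$. For each cell $c$, the $\mu\otimes\mu$ measure of the $\alpha$-close pairs in ${\cal N}\cap{\rm supp}\,\chi_c$ tends to zero, uniformly on ${\cal E}$.
\end{lemma}
{\bf Proof.} For $z$ near $z_J$, let $\Sigma(z)$ be the value of $(y,v)$ at which the ray through $z$ crosses the level of $z_J$. The map $\Sigma$ has bounded derivatives, and $|D\Sigma\,w|$ is comparable to $|w|_*$ on $\ker dH$. By (\ref{lower}), there is a component $\ell$ of $D\Sigma(z_J)$ such that
\[
|\ell\circ D\Phi_{t_J,0}|\ge c\,e^{(\Lambda t_J-\eta)L}.
\]
Consider an $\alpha$-close pair in ${\cal N}$. Gronwall's inequality over a bounded number of levels gives $|\Sigma(z)-\Sigma(z')|\le C(e^{-\alpha L}+h^{1/3})$. The error in linearizing $\Sigma$ on ${\cal N}$ is $O(e^{(-2\varpi+6\eta)L})$. Hence $|\ell(z-z')|\le r_0:=Ce^{-\alpha L}$. By Esseen's concentration inequality, the measure of such pairs is at most
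\begin{equation}\label{esseen}
Cr_0\int_{|\zeta|\le1/r_0}|\hat\mu(\zeta\ell)|^2\,d\zeta.
\end{equation}

To estimate $\hat\mu$, write the covector $\zeta\,\ell\circ D\Phi_{t_J,t'}$ as $(b_1(t'),b_2(t'))$. Define the unitary operator
\[
{\cal W}(t')=\exp i\big\{b_1\cdot(x-x_{z_0}(t'))+b_2\cdot(-ih\nabla-k_{z_0}(t'))\big\}
\]
and $I(t')=\langle{\cal W}(t')\psi^0(t'),\psi^0(t')\rangle$. Then $|\hat\mu(\zeta\ell)|=e^{-h|\zeta\ell|^2/4}|I(t_J)|\le|I(t_J)|$.

If $V$ were replaced by its quadratic Taylor polynomial at $x_{z_0}(t')$, then $I$ would be constant. Let $V_3$ be the Taylor remainder. We have $[V_3,{\cal W}]={\cal W}\,(V_3(x-hb_2)-V_3(x))$, and so
\[
|I'(t')|\le C\delta^{-1}|b_2|\big(\||x-x_{z_0}(t')|^2\psi^0(t')\|+h^2|b_2|^2\big).
\]
The moments of $\psi^0$ are bounded by powers of $1/\delta$, because $V$ has bounded derivatives. By Lemma \ref{lem-loc}, the norm on the right side is therefore at most $Cr(t')^2$. For $|\zeta|\le1/r_0$, the bound (\ref{upper}) gives $|b_2|\le Ce^{(\alpha+\Lambda(t_J-t')+\eta)L}$. With (\ref{radius}) we obtain
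\[
|I(t_J)-I(0)|\le C\delta^{-1}\Big(e^{(\alpha-2\varpi+7\eta)L}+e^{(-\Lambda\tau+3(\alpha-\varpi)+4\eta)L}\Big)\to0.
\]

Finally, $I(0)$ is the ambiguity function of $f_0$, which is a Schwartz function. It is evaluated at a point of norm at least
\[
\lambda\sqrt h\,|(b_1(0),b_2(0))|\ge|\zeta|\,e^{-(\varpi+2\eta)L}.
\]
So $I(0)\to0$ uniformly for $|\zeta|\ge e^{5\varpi L/4}$. The remaining values of $\zeta$ form a vanishing fraction of the interval in (\ref{esseen}). $\Box$

\subsection{The self-averaging}

It remains to prove parts (iii) and (iv) of Proposition \ref{prop-step}. We take $e=e_c$ and $\cP=\cP_\gamma\cup\cP_{\gamma'}$. By Lemma \ref{lem-adapt}, $\Theta(z)$ is $\cF_{s_z+3}$-measurable, and $\int|\Theta|\,dz\le4$. Part (iii) is then immediate from (\ref{oneray}).

For part (iv) we have $t>\tau$. Suppose that, for some $\alpha$, the $|\Theta|\otimes|\Theta|$ measure of the $\alpha$-close pairs tends to zero in probability. We claim that then
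\begin{equation}\label{self}
\int\Delta_u(z)\,\Theta(z)\,dz=o(1)\qquad\hbox{for }4\alpha/\Lambda\le u<\theta_j.
\end{equation}
To see this, write the second moment as a double integral. On the set $s_z\le s_{z'}$, condition on $\cF_{s_{z'}+3}$; the other half is symmetric. The product $\Theta(z)\overline{\Theta(z')}$ is measurable, and on its support the two energies differ by less than $h^{1/4}$. Lemma \ref{lem-two} now gives (\ref{self}).

We prove by induction on $j>J$ that the pieces have asymptotically bounded spatial densities. That is, for every continuous, compactly supported $b\ge0$ on $\Rm^d$,
\begin{equation}\label{dens}
\int b(\delta x)\,|\Psi^\sigma_\gamma(z)|^2\,dz\le C_\theta\int b\,dx+o(1),\qquad|\gamma|=j.
\end{equation}

First, (\ref{self}) on step $j$ with $u=\theta_j/2$ implies (\ref{dens}) for $j+1$. Indeed, apply (ii) with $a=b$ and equal primed and unprimed indices. Then apply (\ref{self}) to $F=g^2\,b(X(\theta_j))$. By (\ref{density}), $F_u\le C_\theta\int b\,dx$. On step $J$, the hypothesis of (\ref{self}) holds by Lemma \ref{lem-spread}, and $4\alpha/\Lambda=6\theta/100<\theta_J/2$. This starts the induction.

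Second, (\ref{dens}) for $j$ implies the hypothesis of (\ref{self}) on step $j$ for every small $\alpha>0$. If $(z,z')$ is $\alpha$-close and $s_z\le s_{z'}$, then $\delta x'$ lies within distance $O(\delta)$ of the macroscopic trace of the ray from $z$ on this step. That trace is a curve of length at most $2\theta$. Its neighborhood is covered by $O(1/r)$ cubes from a fixed finite grid of mesh $r$. We have $|\Theta|\le|\Psi^\sigma_\gamma|^2+|\Psi^{\sigma'}_{\gamma'}|^2$. So by (\ref{dens}) the $|\Theta|$ measure of this neighborhood is at most $C_\theta r^{d-1}+o(1)$, simultaneously for all such curves. We let $r\to0$. This completes the induction.

Consequently, for $j>J$, the relation (\ref{self}) holds for every small $u>0$. The functional $|F_u-F_0|$ is local, and $F_0(\omega_z)=\bE_zF$. By (iii),
\[
\limsup_{\eps\to0}\E\int|F_u(\omega_z)-\bE_zF|\,|\Theta(z)|\,dz\le4\sup_z\bE_z|F_u-F_0|,
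\]
and the right side tends to zero with $u$. All these integrals are bounded, so (iv) follows. This completes the proof of Proposition \ref{prop-step}, and with it that of Theorem \ref{thm-main}. $\Box$

\begin{thebibliography}{99}

\bibitem{AGM} Y. Adamov, I. V. Gornyi and A. D. Mirlin, Loschmidt echo and Lyapunov exponent in a quantum disordered system, Phys. Rev. E 67 (2003), 056217.

\bibitem{AL} I. L. Aleiner and A. I. Larkin, Divergence of classical trajectories and weak localization, Phys. Rev. B 54 (1996), 14423--14444.

\bibitem{An} N. Anantharaman, Entropy and the localization of eigenfunctions, Ann. of Math. 168 (2008), 435--475.

\bibitem{BKR} G. Bal, T. Komorowski and L. Ryzhik, Self-averaging of Wigner transforms in random media, Comm. Math. Phys. 242 (2003), 81--135.

\bibitem{BR} G. Bal and L. Ryzhik, Wave field correlations in weakly mismatched random media, Stoch. Dyn. 6 (2006), 301--328.

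\bibitem{BS} P. Baxendale and D. Stroock, Large deviations and stochastic flows of diffeomorphisms, Probab. Theory Related Fields 80 (1988), 169--215.

\bibitem{BDH} A. Black, R. Drogin and F. Hern\'andez, Self-consistent equations and quantum diffusion for the Anderson model, arXiv:2506.06468.

\bibitem{BL} P. Bougerol and J. Lacroix, Products of Random Matrices with Applications to Schr\"odinger Operators, Birkh\"auser, 1985.

\bibitem{BoR} A. Bouzouina and D. Robert, Uniform semiclassical estimates for the propagation of quantum observables, Duke Math. J. 111 (2002), 223--252.

\bibitem{CR} M. Combescure and D. Robert, Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow, Asymptot. Anal. 14 (1997), 377--404.

\bibitem{EY} L. Erd\H os and H.-T. Yau, Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger equation, Comm. Pure Appl. Math. 53 (2000), 667--735.

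\bibitem{He} F. Hern\'andez, Quantum diffusion via an approximate semigroup property, arXiv:2206.12998.

\bibitem{JP} R. A. Jalabert and H. M. Pastawski, Environment-independent decoherence rate in classically chaotic systems, Phys. Rev. Lett. 86 (2001), 2490--2493.

\bibitem{KP} H. Kesten and G. Papanicolaou, A limit theorem for stochastic acceleration, Comm. Math. Phys. 78 (1980), 19--63.

\bibitem{KR} T. Komorowski and L. Ryzhik, Diffusion in a weakly random Hamiltonian flow, Comm. Math. Phys. 263 (2006), 277--323.

\bibitem{KW} V. A. Kulkarny and B. S. White, Focusing of waves in turbulent inhomogeneous media, Phys. Fluids 25 (1982), 1770--1784.

\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, Part II, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 1--76.

\bibitem{Ta} D. Tataru, Phase space transforms and microlocal analysis, in Phase Space Analysis of Partial Differential Equations, Vol. II, Scuola Normale Superiore, Pisa, 2004, 505--524.

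\end{thebibliography}

\end{document}
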